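\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\HH}{H\!H}
\newcommand{\HC}{H\!C}
\newcommand{\HP}{H\!P}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kx}{{\mathcal X}}
\newcommand{\MM}{{\mathfrak M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Noether's formula for K3 categories}
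\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a smooth and proper category a K3 category if it is connected, its Serre functor is the double shift, and its first Hochschild cohomology vanishes. In the known examples, such as the Kuznetsov component of a cubic fourfold, Hochschild homology has dimension $24$.

We show that for any other dimension the Hodge filtration would split functorially. As a consequence, the dimension is $24$ for every geometric K3 category that moves with non-constant periods in a complete family. The same holds in a polarized family over any base if the fibres have the expected spherical objects or the expected autoequivalences. No stability conditions or moduli spaces of objects are used. The number $24$ comes from the chain relation in the mapping class group of a torus with one hole.
\end{abstract}

\maketitle

\section{Introduction}

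A K3 surface $S$ is defined by the conditions $\omega_S\simeq\ko_S$ and $H^1(S,\ko_S)=0$, and Noether's formula then gives $\dim H^*(S,\CC)=24$. Both conditions have a categorical meaning. By a \emph{K3 category} we mean a smooth and proper dg category $\ka$ over $\CC$ with Serre functor $[2]$ and with
$$\HH^{<0}(\ka)=0,\qquad \HH^0(\ka)=\CC,\qquad \HH^1(\ka)=0.$$
Its \emph{Euler number} is $\chi(\ka)\coloneqq\dim\HH_*(\ka)$. Examples are the derived categories of twisted K3 surfaces and Kuznetsov's category $\ka_X\subset\Db(X)$ of a cubic fourfold \cite{Ku1}. For further constructions see \cite{Ku2,BMS}. In all of them one finds $\chi=24$, either from the Hodge numbers of an ambient variety or by deformation to a K3 surface. Noether's argument is not available, since a category has no tangent bundle. Accordingly, the size of Hochschild homology is often made part of the definition, cf.\ \cite{MS}.

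\subsection{} In \cite{Hu} Huybrechts proposed to develop the theory of $\ka_X$ along the lines of the theory of K3 surfaces, using the Mukai lattice $\widetilde H(\ka_X,\ZZ)$ of Addington and Thomas \cite{AT}. This lattice, with its Hodge structure, exists for every K3 category that is \emph{geometric}, i.e.\ admissible in the derived category of a smooth projective variety \cite{Pe}. So one may ask for the following properties in general.
\medskip

-- \emph{K3 categories do not degenerate as long as their periods do not.}
\smallskip

-- \emph{Every $(-2)$-class in $\widetilde H^{1,1}(\ka,\ZZ)$ is the class of a spherical object.}
\smallskip

-- \emph{Up to finite index, the Hodge isometries of $\widetilde H(\ka,\ZZ)$ come from autoequivalences.}
\medskip

For cubic fourfolds the last two are now theorems, see \cite{BLMNPS} and \cite{GZ}. None of the three mentions the rank of the lattice. We show that, for a category with enough deformations, each one of them alone forces the rank to be $24$.

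\subsection{} The first result concerns complete families. For a family $\kc$ of K3 categories over $B$ we denote by $\lambda\coloneqq\HH_2(\kc/B)$ its Hodge line bundle.

\begin{thm}\label{thm:complete}
Let $\kc$ be a family of K3 categories of Euler number $\chi$ over a smooth projective curve. Then
$$(\chi-24)\cdot\deg(\lambda)=0.$$
If the family is geometric and its periods are not constant, then $\chi=24$.
\end{thm}

\begin{cor}\label{cor:proper}
If the period map of a geometric family of K3 categories is proper and its image has dimension at least three, then $\chi=24$.
\end{cor}

The second result needs no assumption on degenerations. We call a geometric K3 category \emph{polarized} if its Mukai lattice has exactly four positive directions and these can be spanned by the real and imaginary parts of a generator of $\widetilde H^{2,0}$ together with two integral $(1,1)$-classes. For $\ka_X$ the two classes are provided by the lattice $A_2$.

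\begin{thm}\label{thm:auto}
Let $\kc$ be a geometric family of polarized K3 categories over $B$ whose periods are not constant. Assume one of the following conditions.

{\rm i)} For all $b\in B$, every class $\delta\in\widetilde H^{1,1}(\kc_b,\ZZ)$ with $(\delta)^2=-2$ is the class of a spherical object of $\kc_b$.

{\rm ii)} For all $b\in B$, the image of $\Aut(\kc_b)$ has finite index in the group of Hodge isometries of $\widetilde H(\kc_b,\ZZ)$.

Then $\chi=24$. In particular, the Mukai lattice has signature $(4,20)$.
\end{thm}

\subsection{} Both theorems follow from a result which holds for all K3 categories, geometric or not. For any family $\kc/B$ negative cyclic homology sits in an exact sequence of vector bundles
\begin{equation}\label{eqn:Hodge}
0\to\HH_2(\kc/B)\to\HC_0^-(\kc/B)\to\HH_0(\kc/B)\to0.
\end{equation}
In the geometric case this is the step $F^2\subset F^1$ of the Hodge filtration.

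\begin{thm}\label{thm:split}
Let $\chi\ne24$. Then one can assign to every family $\kc/B$ of K3 categories of Euler number $\chi$ an algebraic subbundle $K(\kc/B)$ with
$$\HC_0^-(\kc/B)=\HH_2(\kc/B)\oplus K(\kc/B),$$
compatibly with base change and with all equivalences.
\end{thm}

The idea of the proof is as follows. A K3 category defines a two-dimensional topological field theory, and the extension class $\xi$ of (\ref{eqn:Hodge}) is given by the action of the Dehn twist of a cylinder. On a torus with one hole, the twist along the boundary acts as $\chi\cdot\xi$ and the twist along a non-separating curve acts as $2\cdot\xi$. In the abelianized mapping class group the first twist is twelve times the second. Hence,
$$\chi\cdot\xi=12\cdot2\cdot\xi.$$

\subsection{} The ingredients have a long history. The field theory attached to a Calabi--Yau category is due to Costello \cite{Co}, Kontsevich and Soibelman \cite{KS}, and Lurie \cite{Lu}. The trace identity that results from the chain relation is known as the $1/12$-axiom, see Losev and Shadrin \cite{LS}. For Calabi--Yau manifolds, the counterpart of Theorem \ref{thm:complete} is the genus one holomorphic anomaly of \cite{BCOV}, which Fang and Lu \cite{FL} used to exclude complete families in certain cases. The dependence of categorical invariants on a splitting of the Hodge filtration is central to the work of C\u{a}ld\u{a}raru and Tu \cite{CT}. In conformal field theory the number $24$ is obtained from the modularity of the elliptic genus, cf.\ \cite{NW}.

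To our knowledge the following two points are new. In dimension two the $1/12$-axiom becomes a linear equation for the single class $\xi$. Moreover, this equation holds on the stack of all K3 categories, so that it can be played against autoequivalences.

\subsection{} We do not prove that every K3 category has Euler number $24$. Theorems \ref{thm:complete} and \ref{thm:auto} say nothing about categories without algebraic deformations, and we do not know how to verify any of the three properties above for an arbitrary K3 category. Also, the proof of Theorem \ref{thm:split} uses the two-dimensional cobordism hypothesis as an external input, in the form recalled in Theorem \ref{thm:TFT}.

\subsection{} In Section \ref{sec:K3} we collect the facts on Hochschild homology and Hodge theory that are needed. Section \ref{sec:Lattice} shows that a holomorphic splitting of the Hodge filtration cannot contain too many Hodge classes. The field theory is set up in Section \ref{sec:TFT}, and the theorems are proved in Section \ref{sec:Proofs}.

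\section{K3 categories in families}\label{sec:K3}

Categories are idempotent complete, pretriangulated dg categories and functors are given by bimodules. So, in the geometric case equivalences are of Fourier--Mukai type. Schemes are of finite type over $\CC$. For categories over a base we refer to \cite{Pe}. Complexes are graded homologically, so that $M[n]$ lives in degree $n$ for a module $M$.

\subsection{} Let $\ka$ be smooth and proper with Serre bimodule ${\rm S}$. The dual of the Hochschild complex is the complex of bimodule maps $\id\to{\rm S}$. Also, the Mukai pairing gives $\HH_i(\ka)\simeq\HH_{-i}(\ka)^*$, see \cite{Sh}. For a K3 category this yields
$$\HH_i(\ka)\simeq\HH_{-i}(\ka)^*\simeq\HH^{2-i}(\ka).$$
Hence, $\HH_*(\ka)$ is concentrated in degrees $2,0,-2$, where it has dimensions $1$, $\chi-2$, $1$.

\begin{definition}
A \emph{family of K3 categories} over a scheme $B$ is a smooth and proper $B$-linear category $\kc$ whose fibres over closed points are K3 categories.
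\end{definition}

The complex $\HH(\kc/B)$ is perfect, commutes with base change, and carries an action of the circle $S^1$. Its fibres have homology only in even degrees, so a minimal complex representing it at a closed point has zero differential. Therefore, the sheaves $\HH_i(\kc/B)$ are vector bundles and commute with base change. We write
$$\lambda\coloneqq\HH_2(\kc/B)\quad\text{and}\quad\mu\coloneqq\HH_{-2}(\kc/B)$$
for the two line bundles among them.

\begin{lem}\label{lem:trace}
The truncation map $\varepsilon\colon\HH(\kc/B)\to\mu[-2]$ is canonically $S^1$-invariant. It is non-degenerate, i.e.\ the corresponding map of bimodules $\id\to{\rm S}\otimes\mu[-2]$ is an isomorphism.
\end{lem}

\begin{proof}
Truncation is functorial, so $\varepsilon$ is $S^1$-equivariant. The space of automorphisms of $\mu[-2]$ is discrete and $BS^1$ is simply connected. Hence, the action on $\mu[-2]$ is canonically trivial.

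On a closed fibre, $\varepsilon$ defines a non-zero element of $\Hom(\id,{\rm S}[-2])\simeq\HH^0=\CC$ and thus an isomorphism. The cone of $\id\to{\rm S}\otimes\mu[-2]$ takes values in perfect complexes on $B$. These vanish at all closed points and are therefore zero.
\end{proof}

\subsection{}\label{sec:Connes} The circle action defines Connes' operator
$$\Delta\colon\HH(\kc/B)\to\HH(\kc/B)[-1].$$
It is zero on homology sheaves for parity reasons, but it need not be zero in the derived category of $B$. Its fibre is the quotient $\HC^-/u^2$ of the negative cyclic complex, where $u$ is the usual variable of degree $-2$. The complex $u^2\HC^-$ has homology in degrees $\leq-2$. So $H_0$ of the fibre is $\HC_0^-(\kc/B)$, and (\ref{eqn:Hodge}) is the homology sequence of the triangle
$$\HH(\kc/B)[-2]\to{\rm fib}(\Delta)\to\HH(\kc/B).$$

If $B$ is smooth, then periodic cyclic homology $\HP_0(\kc/B)\supset\HC_0^-(\kc/B)$ carries the Gauss--Manin connection, which satisfies Griffiths transversality \cite{Ge,PVV}. In our situation this means
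\begin{equation}\label{eqn:GM}
\nabla(\lambda)\subset\HC_0^-(\kc/B)\otimes\Omega_B.
\end{equation}

\subsection{}\label{sec:geom} A family $\kc/B$ is \emph{geometric} if $B$ is smooth, connected, and quasi-projective and $\kc$ is a $B$-linear admissible subcategory of $\Db(\kx)$ for a smooth projective morphism $\kx\to B$. We use the following facts, see \cite[Sec.\ 5, 6]{Pe}.

The groups $\widetilde H(\kc_b,\ZZ)\coloneqq K_0^{\rm top}(\kc_b)/{\rm torsion}$ form a polarizable variation of Hodge structures of weight two with Hodge numbers $1,\chi-2,1$. The Mukai pairing $(\,.\,)$, which is the negative of the Euler pairing, is symmetric and compatible with the Hodge structure. It is unimodular, because the Euler pairing of $\kx_b$ is unimodular and is triangular with respect to a semi-orthogonal decomposition.

Blanc's Chern character \cite{Bl} identifies $\widetilde H(\kc_b,\CC)$ with $\HP_0(\kc_b)$, functorially in $\kc_b$. Under this identification the holomorphic Hodge bundles are
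$$F^2=\lambda\quad\text{and}\quad F^1=(F^2)^\perp=\HC_0^-(\kc/B).$$
For $\Db(\kx)$ itself the comparison of the two filtrations is \cite{We}, and it passes to the direct summand defined by $\kc$.

A spherical object of $\kc_b$ with class $\delta$ defines an autoequivalence, the spherical twist, which acts on the Mukai lattice by the reflection $x\mapsto x+(x.\delta)\delta$.

After choosing a polarization of the variation, one has a \emph{period map} $B\to\Gamma\backslash D$ to an arithmetic quotient of a bounded symmetric domain of type IV. We say that the periods are constant if this map is constant.

\section{Lattice theory and periods}\label{sec:Lattice}

In this section $\Lambda$ is a unimodular lattice of signature $(4,q)$ with $q\geq1$. We denote by $Q_\RR\subset\PP(\Lambda_\RR)$ the quadric of real isotropic lines. A subset $\Sigma\subset\Lambda\setminus\{0\}$ is called \emph{large} if the closure of its image in $\PP(\Lambda_\RR)$ contains $Q_\RR$.

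\subsection{} The complement in $\Lambda$ of a proper linear subspace of $\Lambda_\QQ$ is clearly large. We need one more example.

\begin{lem}\label{lem:roots}
The set of $(-2)$-classes in $\Lambda$ is large.
\end{lem}

\begin{proof}
By the classification of indefinite unimodular lattices, $\Lambda$ contains a hyperbolic plane or $\ZZ^{\oplus 2}\oplus\ZZ(-1)$. Either way it contains a $(-2)$-class $\delta$ and a non-zero isotropic vector. Thus, rational points are dense in $Q_\RR$, and it suffices to approximate $[e]$ for an isotropic $e\in\Lambda$ with $(\delta.e)\ne0$. Pick $a\in 2\Lambda\cap e^\perp$ with $(a)^2\neq0$. The images of $\delta$ under Eichler transvections,
$$\delta_n\coloneqq\delta+n(\delta.e)\,a-n(\delta.a)\,e-\tfrac{1}{2}n^2(a)^2(\delta.e)\,e,$$
are $(-2)$-classes in $\Lambda$, and $[\delta_n]$ converges to $[e]$.
\end{proof}

\subsection{} Let $U\subset\CC$ be a disc and $\sigma\colon U\to\Lambda_\CC$ a holomorphic map with $(\sigma)^2=0$ and $(\sigma.\bar\sigma)>0$. The next result is a variant of the usual argument for the density of Noether--Lefschetz loci, cf.\ \cite{Og}.

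\begin{prop}\label{prop:density}
Let $K\subset\sigma^\perp$ be a holomorphic subbundle with $\sigma^\perp=\CC\sigma\oplus K$ and let $\Sigma\subset\Lambda$ be large. Assume that for all $t\in U$ every $v\in\Sigma$ with $(v.\sigma(t))=0$ is contained in $K_t$. Then $[\sigma]\colon U\to\PP(\Lambda_\CC)$ is constant.
\end{prop}

\begin{proof}
Suppose not. Fix $t_0\in U$ and let $V\coloneqq\Lambda_\RR\cap\sigma(t_0)^\perp$, which has signature $(2,q)$. Consider the subspace $V'\subset V$ of those $v$ for which $(v.\sigma(t))$ vanishes identically in $t$. It is a proper subspace, for otherwise all $\sigma(t)$ would lie in the plane $V_\CC^\perp$, which contains only two isotropic lines. The isotropic cone of an indefinite form of rank at least three is not contained in a union of two hyperplanes. Hence, $V$ is spanned by the isotropic vectors in $V\setminus V'$.

Let $v$ be such a vector. As $\Sigma$ is large, there are $v_n\in\Sigma$ and $c_n\in\RR^*$ with $c_nv_n\to v$. The function $(v.\sigma(t))$ has an isolated zero at $t_0$. By Hurwitz's theorem, for $n\gg0$ there are points $t_n\to t_0$ with $(v_n.\sigma(t_n))=0$. By assumption $c_nv_n\in K_{t_n}$, and in the limit $v\in K_{t_0}$.

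It follows that $K_{t_0}=V_\CC$ is invariant under complex conjugation. As $t_0$ was arbitrary, $t\mapsto K_t$ is a holomorphic map to a Grassmannian with values in its real points. So it is constant. Then all $\sigma(t)$ lie in the fixed plane $K^\perp$, which is again a contradiction.
\end{proof}

\section{Field theory}\label{sec:TFT}

\subsection{} We fix $\chi$ and treat all families at once. Let $\MM$ be the $\infty$-category of pairs $(A,\kc)$, where $A$ is a finitely generated $\CC$-algebra and $\kc$ is a family of K3 categories of Euler number $\chi$ over ${\rm Spec}(A)$. A morphism $(A,\kc)\to(A',\kc')$ consists of a homomorphism $A\to A'$ and an equivalence $\kc\otimes_AA'\simeq\kc'$. We do not need any representability properties of $\MM$.

A \emph{vector bundle on $\MM$} assigns to each $(A,\kc)$ a finitely generated projective $A$-module, compatibly with base change along all morphisms in $\MM$. Examples are $\HH_i$ and $\HC_0^-$. Vector bundles form a $\CC$-linear exact category. We write $H^1(V)\coloneqq\Ext^1(\ko,V)$ for its Yoneda groups, so that $\Ext^1(V,W)=H^1(V^*\otimes W)$. The sequences (\ref{eqn:Hodge}) define a class
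$$\xi\in\Ext^1(\HH_0,\lambda).$$
Theorem \ref{thm:split} amounts to the vanishing of $\xi$ for $\chi\ne24$.

To remove the shift and the twist in Lemma \ref{lem:trace}, we associate with $(A,\kc)$ the commutative dg algebra
$$R\coloneqq\bigoplus_{n\in\ZZ}\mu^{n}[-2n]$$
with zero differential. Then $\mu[-2]\otimes_AR\simeq R$, so $\varepsilon$ induces a non-degenerate $S^1$-invariant trace
\begin{equation}\label{eqn:traceR}
\HH(\kc/A)\otimes_AR\to R
\end{equation}
on the smooth and proper $R$-linear category $\kc\otimes_AR$. All this is functorial in $(A,\kc)$.

\subsection{} Let ${\rm Cob}$ be the symmetric monoidal $\infty$-category whose objects are closed oriented one-manifolds and whose morphisms are oriented bordisms. The component of a mapping space that contains the bordism $W$ is $B{\rm Diff}^+(W,\partial W)$. We use the cobordism hypothesis in dimension two in the following form, see \cite[Thm.\ 2.4.26, Def.\ 4.2.6, Rem.\ 4.2.7]{Lu}. For versions over a field see \cite{Co,KS}.

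\begin{thm}\label{thm:TFT}
Let $X$ be a fully dualizable object of a symmetric monoidal $(\infty,2)$-category ${\bf C}$, let ${\bf S}\coloneqq\End_{\bf C}({\bf 1})$, and let $H\coloneqq{\rm ev}_X\circ{\rm coev}_X\in{\bf S}$. Suppose $\varepsilon\colon H\to{\bf 1}$ is an $S^1$-invariant map which is the counit of an adjunction between ${\rm ev}_X$ and ${\rm coev}_X$. Then $(X,\varepsilon)$ defines an extended oriented two-dimensional field theory. In particular, there is a symmetric monoidal functor
$$Z\colon{\rm Cob}\to{\bf S}$$
with $Z(S^1)\simeq H$, compatibly with the circle actions, that sends the disc $S^1\to\emptyset$ to $\varepsilon$.
\end{thm}

For ${\bf C}$ we take the limit over $\MM$ of the Morita $(\infty,2)$-categories of $R$-linear categories and bimodules. Then ${\bf S}$ is the limit over $\MM$ of the stable $\infty$-categories of $R$-modules. The categories $\kc\otimes_AR$ define an object $X$ of ${\bf C}$ with $H=\HH\otimes R$. Duals and adjoints in a limit can be checked termwise. So $X$ is fully dualizable, because each $\kc$ is smooth and proper, and (\ref{eqn:traceR}) is the counit of an adjunction, because it is non-degenerate. We fix the resulting functor $Z$.

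The pair of pants and the two discs make $H$ a commutative Frobenius algebra in the homotopy category of ${\bf S}$. As an algebra it is Hochschild cohomology $\HH^*\otimes R$. Indeed, in the underlying framed theory the value on a circle with the bounding framing is the algebra of endomorphisms of the identity bimodule. The oriented theory identifies it with $H$ through the trivialization of the Serre bimodule given by $\varepsilon$. We denote the product by $m$, the pairing by $p\coloneqq\varepsilon\circ m$, and the dual copairing by $c\colon{\bf 1}\to H\otimes H$.

\subsection{} For a bordism $W$ from $k$ circles to $l$ circles, $Z$ induces on fundamental groups a homomorphism
$$\zeta\colon{\rm Mod}(W)\to\pi_1\big({\rm Map}(H^{\otimes k},H^{\otimes l}),Z(W)\big)\simeq\Hom(H^{\otimes k},H^{\otimes l}[-1]).$$
Here, ${\rm Mod}(W)$ is the mapping class group relative to the boundary. The target is an abelian group, since ${\bf S}$ is stable. If a mapping class is supported on one piece of a decomposition of $W$, its image is obtained by composing and tensoring its image for that piece with the values of $Z$ on the other pieces.

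The loop defined by the right-handed Dehn twist of the cylinder is, up to sign, the loop of rotations of $S^1$. So its image under $\zeta$ is Connes' operator, up to sign. We fix the sign of $\Delta\colon H\to H[-1]$ such that the two agree. Identity (\ref{eqn:twelve}) below is the $1/12$-axiom.

\begin{prop}\label{prop:chain}
One has
\begin{equation}\label{eqn:selfadj}
p\circ(\Delta\otimes\id)=p\circ(\id\otimes\Delta)
\end{equation}
and
\begin{equation}\label{eqn:twelve}
\begin{split}
&p\circ(m\otimes\id)\circ(\id\otimes c)\circ\Delta\\
&\qquad=12\cdot p\circ(m\otimes\id)\circ(\id\otimes\Delta\otimes\id)\circ(\id\otimes c).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
The pairing $p$ is the value of $Z$ on an annulus with two incoming circles. The two sides of (\ref{eqn:selfadj}) are the images of the right-handed Dehn twists along curves parallel to the two boundary components. These curves are isotopic, so the twists agree.

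Next, $p\circ(m\otimes\id)\circ(\id\otimes c)$ is the value of $Z$ on a torus $W$ with one incoming boundary circle. The left hand side of (\ref{eqn:twelve}) is $\zeta(t_\partial)$, where $t_\partial$ is the twist along the boundary. The composition on the right hand side is $\zeta(t_a)$ for a non-separating simple closed curve $a\subset W$. Let $b$ be a simple closed curve meeting $a$ transversally in one point. Then $t_a$ and $t_b$ are conjugate in ${\rm Mod}(W)$ and satisfy the chain relation
$$(t_at_b)^6=t_\partial,$$
see \cite[Sec.\ 3.3, 4.4]{FM}. As $\zeta$ takes values in an abelian group, $\zeta(t_\partial)=12\,\zeta(t_a)$.
\end{proof}

\subsection{} Both sides of (\ref{eqn:twelve}) are zero on homology. We therefore pass to a secondary invariant, modelled on the $e$-invariant of Adams \cite{Ad}.

Call $M\in{\bf S}$ \emph{even} if for all $(A,\kc)$ its odd homology vanishes and $H_0(M)$ is a finitely generated projective $A$-module. Then $H_*(M)=H_0(M)\otimes_AH_*(R)$, so $M$ is termwise a direct summand of a finite free $R$-module. Hence, $H_0$ is a symmetric monoidal functor from even objects to vector bundles on $\MM$.

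Let $f\colon M\to N[-1]$ be a morphism with $M$ and $N$ even. The homology sequence of its fibre reads
$$0\to H_0(N)\otimes\mu^{-1}\to H_0({\rm fib}(f))\to H_0(M)\to0.$$
We denote the class of this extension by $e(f)\in\Ext^1(H_0(M),H_0(N)\otimes\mu^{-1})$.

\begin{lem}\label{lem:e}
For morphisms $g,h$ between even objects and for an even object $P$ one has
$$e(g\circ f\circ h)=H_0(g)\circ e(f)\circ H_0(h)\quad\text{and}\quad e(f\otimes\id_P)=e(f)\otimes\id_{H_0(P)}.$$
Moreover, $e(f+f')=e(f)+e(f')$.
\end{lem}

\begin{proof}
The natural maps ${\rm fib}(f\circ h)\to{\rm fib}(f)\to{\rm fib}(g\circ f)$ exhibit the extensions for $f\circ h$ and $g\circ f$ as the pull-back and the push-out of the one for $f$. The second formula follows from ${\rm fib}(f\otimes\id_P)\simeq{\rm fib}(f)\otimes P$. Finally, $f+f'$ is the composition of the diagonal, of $f\oplus f'$, and of the sum. So by the first formula its extension is the Baer sum.
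\end{proof}

\section{Proofs}\label{sec:Proofs}

\subsection{Proof of Theorem \ref{thm:split}} The object $H=\HH\otimes R$ is even, and
$$E\coloneqq H_0(H)=E^0\oplus E^2\oplus E^4$$
with
$$E^0=\HH_2\otimes\mu,\qquad E^2=\HH_0,\qquad E^4=\HH_{-2}\otimes\mu^{-1}=\ko.$$
This is a bundle of commutative Frobenius algebras of rank $\chi$ on $\MM$. Up to a twist by a power of $\mu$, the summand $E^i$ is $\HH^i$. So the algebra $E$ is graded and its unit $1$ trivializes $E^0$. The trace $\varepsilon$ is the projection to $E^4$. Write $\langle x,y\rangle=\varepsilon(xy)$ for the pairing, which is non-degenerate on $E^2$, and $m_x$ for multiplication by $x$.

Consider $e(\Delta)\in H^1(\End(E)\otimes\mu^{-1})$. As $\Delta$ is obtained from Connes' operator on $\HH$ by tensoring with $R$, its extension is the direct sum of one extension for each summand of $R$. Hence, $e(\Delta)$ has components only in the direct summand
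\begin{equation}\label{eqn:two}
\Hom(E^2,E^0)\oplus\Hom(E^4,E^2)\subset\End(E).
\end{equation}
By Section \ref{sec:Connes}, the first component is $\pm\xi\in\Ext^1(\HH_0,\lambda)$.

Each of the two summands in (\ref{eqn:two}) is isomorphic to $E^2$, via
$$y\mapsto\big(a\mapsto\langle y,a\rangle\cdot1\big)\quad\text{and}\quad y\mapsto\big(a\mapsto\varepsilon(a)\cdot y\big),$$
and these two endomorphisms are adjoint to each other. By (\ref{eqn:selfadj}) and Lemma \ref{lem:e}, the class $e(\Delta)$ is invariant under taking adjoints. So its two components define the same class $\eta\in H^1(E^2\otimes\mu^{-1})$, and $e(\Delta)$ is the image of $\eta$ under
$$r\colon E^2\to\End(E),\qquad r_y(a)\coloneqq\langle y,a\rangle\cdot1+\varepsilon(a)\cdot y.$$
Note that $\eta=0$ if and only if $\xi=0$.

Now apply $e$ to (\ref{eqn:twelve}) and restrict to $E^2\subset E$. By Lemma \ref{lem:e}, the two sides are the images of $\eta$ under the two bundle maps $E^2\to(E^2)^*$ that send $y$ to
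$$x\mapsto\tr(m_{r_y(x)})\quad\text{and}\quad x\mapsto12\cdot\tr(m_x\circ r_y),$$
respectively. For local sections $x,y$ of $E^2$ one has $r_y(x)=\langle x,y\rangle\cdot1$ and thus
$$\tr(m_{r_y(x)})=\chi\cdot\langle x,y\rangle.$$
On the other hand, $m_x\circ r_y$ is the sum of the two endomorphisms $a\mapsto\langle y,a\rangle\cdot x$ and $a\mapsto\varepsilon(a)\cdot xy$. Hence,
$$\tr(m_x\circ r_y)=\langle y,x\rangle+\varepsilon(xy)=2\cdot\langle x,y\rangle.$$
As the pairing on $E^2$ is non-degenerate, we conclude
$$(\chi-24)\cdot\eta=0.$$

For $\chi\ne24$ this shows $\xi=0$, i.e.\ (\ref{eqn:Hodge}) splits as a sequence of vector bundles on $\MM$. Fix a splitting and let $K$ be its image. By the definition of $\MM$, it is compatible with base change and with equivalences of families over affine schemes. In particular, it glues to a subbundle for any family over any scheme.\qed

\subsection{Proof of Theorem \ref{thm:complete}} Assume $\chi\ne24$ and let $\pi\colon\HC_0^-(\kc/B)\to\lambda$ be the projection along $K(\kc/B)$. By (\ref{eqn:GM}), the composition
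$$(\pi\otimes\id)\circ\nabla\colon\lambda\to\lambda\otimes\Omega_B$$
is defined. It is a connection, because $\pi$ is the identity on $\lambda$. A line bundle with an algebraic connection on a smooth projective curve has degree zero. This proves the first assertion.

For a geometric family, $\lambda=F^2$ is the smallest piece of the Hodge filtration of a polarizable variation of Hodge structures. By Griffiths \cite{Gr}, the curvature of its Hodge metric is semi-positive, and it is positive wherever $\nabla\colon F^2\to(F^1/F^2)\otimes\Omega_B$ is not zero. So non-constant periods imply $\deg(\lambda)>0$ and, therefore, $\chi=24$.\qed

\subsection{Proof of Corollary \ref{cor:proper}} The period map is algebraic by \cite{Bo2}. As it is proper, its image is closed in $\Gamma\backslash D$. Let $Y$ be the closure of the image in the Baily--Borel compactification, whose boundary has dimension at most one. Since $\dim(Y)\geq3$, a general complete intersection curve in $Y$ avoids the boundary. Its preimage in $B$ is projective and surjects onto it. Hence, there is a smooth projective curve $C\to B$ on which the period map is not constant. Now apply Theorem \ref{thm:complete} to the pull-back of $\kc$ to $C$.\qed

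\subsection{Proof of Theorem \ref{thm:auto}} The Mukai lattice $\Lambda$ has signature $(4,q)$ with $q=\chi-4$. If $q=0$, the monodromy is finite and the periods are constant by the theorem of the fixed part. So $q\geq1$ and Section \ref{sec:Lattice} applies. Choose a holomorphic disc $U\to B$ on which the periods are not constant, trivialize the local system over $U$, and let $\sigma$ be a generator of $F^2$.

Suppose $\chi\ne24$. Theorem \ref{thm:split} and Section \ref{sec:geom} provide a holomorphic decomposition
$$\sigma^\perp=F^1=\CC\sigma\oplus K$$
such that $K_t$ is preserved by all autoequivalences of $\kc_t$. Let $g$ be an isometry of $\Lambda$ that is induced by an autoequivalence of $\kc_t$ and fixes $\sigma(t)$. Then $g$ acts trivially on $F_t^1/K_t$, i.e.
\begin{equation}\label{eqn:gx}
g(x)-x\in K_t\quad\text{for all }x\in F^1_t.
\end{equation}
In each of the two cases we find a large set $\Sigma$ that satisfies the assumption of Proposition \ref{prop:density}. This contradicts the choice of $U$.
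\medskip

i) Let $\Sigma$ be the set of $(-2)$-classes, which is large by Lemma \ref{lem:roots}. Suppose $\delta\in\Sigma$ is orthogonal to $\sigma(t)$. By assumption the reflection $g$ in $\delta$ is induced by a spherical twist of $\kc_t$. It fixes $\sigma(t)$, and (\ref{eqn:gx}) applied to $x=\delta$ gives $\delta\in K_t$.
\medskip

ii) As the fibres are polarized, every $\sigma(t)$ is orthogonal to some positive definite sublattice $P\subset\Lambda$ of rank two. There are only countably many such sublattices and each imposes an analytic condition on $t$. So one of them is orthogonal to $\sigma(t)$ for all $t\in U$. With this $P$ consider the large set $\Sigma\coloneqq\Lambda\setminus P_\QQ$.

Suppose $v\in\Sigma$ is orthogonal to $\sigma(t)$. Then $N\coloneqq\widetilde H^{1,1}(\kc_t,\ZZ)$ contains $P$ and $v$, and the orthogonal complement of $P$ in $N$ is negative definite. Thus, $N$ has signature $(2,n)$ with $n\geq1$. The isometries of $N$ that act trivially on its discriminant group extend, by the identity on $N^\perp$, to Hodge isometries of $\Lambda$. By assumption, those that are induced by autoequivalences form a subgroup $G\subset{\rm O}(N)$ of finite index. All elements of $G$ fix $\sigma(t)$.

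By Borel's density theorem \cite{Bo1}, the Zariski closure of $G$ contains ${\rm SO}(N_\CC)$. Hence, $N_\CC$ is spanned by the vectors $g(x)-x$ with $g\in G$ and $x\in N$. Now (\ref{eqn:gx}) shows $N_\CC\subset K_t$ and, in particular, $v\in K_t$.\qed

\begin{thebibliography}{BLMNPS}

\bibitem[Ad]{Ad} J.\ F.\ Adams, \emph{On the groups $J(X)$. IV}, Topology 5 (1966).

\bibitem[AT]{AT} N.\ Addington, R.\ Thomas, \emph{Hodge theory and derived categories of cubic fourfolds}, Duke Math.\ J.\ 163 (2014).

\bibitem[BLMNPS]{BLMNPS} A.\ Bayer, M.\ Lahoz, E.\ Macr\`i, H.\ Nuer, A.\ Perry, P.\ Stellari, \emph{Stability conditions in families}, Publ.\ Math.\ IH\'ES 133 (2021).

\bibitem[BCOV]{BCOV} M.\ Bershadsky, S.\ Cecotti, H.\ Ooguri, C.\ Vafa, \emph{Holomorphic anomalies in topological field theories}, Nuclear Phys.\ B 405 (1993).

\bibitem[Bl]{Bl} A.\ Blanc, \emph{Topological K-theory of complex noncommutative spaces}, Compos.\ Math.\ 152 (2016).

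\bibitem[Bo1]{Bo1} A.\ Borel, \emph{Density and maximality of arithmetic subgroups}, J.\ Reine Angew.\ Math.\ 224 (1966).

\bibitem[Bo2]{Bo2} A.\ Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J.\ Differential Geom.\ 6 (1972).

\bibitem[BMS]{BMS} A.\ Bottini, E.\ Macr\`i, P.\ Stellari, \emph{Hyper-K\"ahler varieties: Lagrangian fibrations, atomic sheaves, and categories}, arXiv:2603.23033.

\bibitem[CT]{CT} A.\ C\u{a}ld\u{a}raru, J.\ Tu, \emph{Computing a categorical Gromov--Witten invariant}, Compos.\ Math.\ 156 (2020).

\bibitem[Co]{Co} K.\ Costello, \emph{Topological conformal field theories and Calabi--Yau categories}, Adv.\ Math.\ 210 (2007).

\bibitem[FL]{FL} H.\ Fang, Z.\ Lu, \emph{Generalized Hodge metrics and BCOV torsion on Calabi--Yau moduli}, J.\ Reine Angew.\ Math.\ 588 (2005).

\bibitem[FM]{FM} B.\ Farb, D.\ Margalit, \emph{A primer on mapping class groups}, Princeton University Press (2012).

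\bibitem[Ge]{Ge} E.\ Getzler, \emph{Cartan homotopy formulas and the Gauss--Manin connection in cyclic homology}, Israel Math.\ Conf.\ Proc.\ 7 (1993).

\bibitem[Gr]{Gr} P.\ Griffiths, \emph{Periods of integrals on algebraic manifolds. III}, Publ.\ Math.\ IH\'ES 38 (1970).

\bibitem[GZ]{GZ} H.\ Guo, R.\ Zhang, \emph{Derived Torelli for Kuznetsov components of cubic fourfolds}, arXiv:2611.01716.

\bibitem[Hu]{Hu} D.\ Huybrechts, \emph{The K3 category of a cubic fourfold}, Compos.\ Math.\ 153 (2017).

\bibitem[KS]{KS} M.\ Kontsevich, Y.\ Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, Lecture Notes in Phys.\ 757, Springer (2009).

\bibitem[Ku1]{Ku1} A.\ Kuznetsov, \emph{Derived categories of cubic fourfolds}, Progr.\ Math.\ 282, Birkh\"auser (2010).

\bibitem[Ku2]{Ku2} A.\ Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J.\ Reine Angew.\ Math.\ 753 (2019).

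\bibitem[LS]{LS} A.\ Losev, S.\ Shadrin, \emph{From Zwiebach invariants to Getzler relation}, Comm.\ Math.\ Phys.\ 271 (2007).

\bibitem[Lu]{Lu} J.\ Lurie, \emph{On the classification of topological field theories}, Current Developments in Mathematics 2008, Int.\ Press (2009).

\bibitem[MS]{MS} E.\ Macr\`i, P.\ Stellari, \emph{Lectures on non-commutative K3 surfaces, Bridgeland stability, and moduli spaces}, in: Birational geometry of hypersurfaces, Springer (2019).

\bibitem[NW]{NW} W.\ Nahm, K.\ Wendland, \emph{A hiker's guide to K3}, Comm.\ Math.\ Phys.\ 216 (2001).

\bibitem[Og]{Og} K.\ Oguiso, \emph{Local families of K3 surfaces and applications}, J.\ Algebraic Geom.\ 12 (2003).

\bibitem[Pe]{Pe} A.\ Perry, \emph{The integral Hodge conjecture for two-dimensional Calabi--Yau categories}, Compos.\ Math.\ 158 (2022).

\bibitem[PVV]{PVV} A.\ Petrov, D.\ Vaintrob, V.\ Vologodsky, \emph{The Gauss--Manin connection on the periodic cyclic homology}, Selecta Math.\ 24 (2018).

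\bibitem[Sh]{Sh} D.\ Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc.\ Lond.\ Math.\ Soc.\ 106 (2013).

\bibitem[We]{We} C.\ Weibel, \emph{The Hodge filtration and cyclic homology}, K-Theory 12 (1997).

\end{thebibliography}

\end{document}
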